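\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\del}{\partial}

\begin{document}

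\title{Dimer models and baryonic chiral rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two conjectures from string theory about the invariant theory of dimer algebras. For each $N$, a consistent dimer model determines a variety of $N\times N$ matrices satisfying the F-term relations. The semi-invariants on the coherent part of this variety form the baryonic chiral ring of $N$ branes at a toric Calabi-Yau threefold singularity.

We show that each weight space of this ring is the $N$th symmetric power of the corresponding weight space for $N=1$. This is the toric case of the plethystic conjecture of Butti, Forcella, Hanany, Vegh and Zaffaroni. The main step is to find a matrix of paths whose rank drops by at most one at every point of a crepant resolution. We also show that the Hilbert series of the ring, refined by all non-anomalous charges, depends only on the singularity and not on the dimer model. For $N=1$ this was conjectured by Forcella, Hanany and Zaffaroni.
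\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A consistent dimer model on the torus determines a quiver $Q$ with relations and a Gorenstein affine toric threefold $X$. In physics it describes the gauge theory on $N$ D3-branes at the singular point of $X$. A classical vacuum of this theory assigns an $N\times N$ matrix to each arrow, subject to the relations. The gauge group has one factor $SL_N$ for each vertex, and the gauge invariant polynomials form the `chiral ring'.

The chiral ring splits into sectors, according to the character by which $\prod GL_N$ acts. The sector of the trivial character is called `mesonic'. It is generated by traces, and on the main branch of vacua it is the coordinate ring of $\Sym^N X$. The other sectors are called `baryonic'. They are spanned by determinants and are much less well understood.

In 2007 Butti, Forcella, Hanany, Vegh and Zaffaroni \cite[Section 2]{BFHVZ} conjectured that the case $N=1$ determines the counting for every $N$. Let $g_{1,\theta}$ be the Hilbert series of the sector $\theta$ for one brane, and let $g_N$ be the Hilbert series of the whole ring for $N$ branes. Their conjecture is that
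\begin{equation}\label{eq:PE}
g_N(t)=\text{coefficient of }\nu^N\text{ in }\quad
\sum_\theta\exp\Bigl(\sum_{r\geq1}\frac{\nu^r}{r}\,g_{1,\theta}(t^r)\Bigr).
\end{equation}
The space of vacua is usually reducible. As explained in \cite[Section 1]{FHZ}, the formula is meant for its main, or `coherent', component. For $N=1$ this is an affine toric variety, known as the coherent component of the master space \cite{FHHZ}.

One singularity $X$ usually arises from several dimer models, called its toric phases, and their master spaces need not have isomorphic coherent components. In 2008 Forcella, Hanany and Zaffaroni \cite[Section 2]{FHZ} conjectured that these components nevertheless have the same Hilbert series, provided that one records only the weights of the `non-anomalous' symmetries.

We prove both conjectures for every consistent dimer model. Throughout, we work with the reduced coherent component. We make no claim about the other components, or about the non-toric singularities for which \eqref{eq:PE} was also proposed.

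\subsection{Structure of the paper and main results}

Section~\ref{sec:setup} contains the definitions. We write $S_N=\bigoplus_\theta S_{N,\theta}$ for the chiral ring of the coherent component, and put $V_\theta=S_{1,\theta}$. Restriction to diagonal matrices gives a map
$$\rho_N\colon S_{N,\theta}\longrightarrow\Sym^N V_\theta,$$
which is easily seen to be injective. Any square matrix $\varphi$ of paths with weight $\theta$ defines a semi-invariant for every $N$, and $\rho_N$ sends this to $(\det\varphi)^{\otimes N}$. The determinants $\det\varphi$ span $V_\theta$, but for their $N$th powers to span $\Sym^NV_\theta$ we need much more: they must not all satisfy an equation of degree $N$.

In Section~\ref{sec:corank} we regard $\varphi$ as a map of vector bundles on a crepant resolution $Y$ of $X$, chosen according to $\theta$, and we prove the following.

\begin{proposition}\label{prop:key}
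For every $\theta$ there is a matrix of paths $\varphi$ of weight $\theta$ such that $\det\varphi\neq0$ and $\varphi$ has corank at most one at every point of $Y$.
\end{proposition}

This does not follow from Bertini's theorem, because the bundle of such maps need not be globally generated. On a toric divisor the entries of $\varphi$ are forced to vanish in a pattern which can be very sparse. The decisive fact is that disjoint cycles on the 2-torus have linearly dependent homology classes.

In Section~\ref{sec:main} we deduce that the differential of the determinant at such a matrix is surjective. This gives our first main theorem.

\begin{theorem}\label{thm:main}
For every consistent dimer model, every $N\geq1$ and every $\theta$, the map $\rho_N\colon S_{N,\theta}\to\Sym^NV_\theta$ is an isomorphism. In particular \eqref{eq:PE} holds.
\end{theorem}

It follows that $S_N$ is a normal Cohen-Macaulay domain with rational singularities (Corollary~\ref{cor:CM}). The theorem is special to threefolds: its analogue fails for $\C^4/\mu_4$ (Example~\ref{ex:four}).

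Finally, in Section~\ref{sec:phase} we compare toric phases, using a piecewise linear bijection between monomial bases.

\begin{theorem}\label{thm:phase}
Let $\Gamma$ and $\Gamma'$ be consistent dimer models with the same polygon. Their lattices of non-anomalous symmetries can be identified, and there is a bijection of sectors $\theta\mapsto\theta'$, in such a way that $S_{N,\theta}\cong S'_{N,\theta'}$ as vector spaces graded by non-anomalous charge, for all $N\geq1$.
\end{theorem}

Summing over $\theta$ with $N=1$ gives the conjecture of \cite{FHZ}.

\subsection{Related results}

The mesonic case of \eqref{eq:PE} is the starting point of the plethystic programme of Benvenuti, Feng, Hanany and He \cite{BFHH}. When $X=\C^3$ there is only the mesonic sector, and the statement is the Chevalley restriction theorem for commuting matrices, which Vaccarino \cite{Vac} and Domokos \cite{Dom} proved even for the possibly non-reduced commuting scheme. Symmetric powers were used to count baryons of fixed charge in \cite{BFZ}, and the conifold and $\C^2/\Z_2\times\C$ were worked out in \cite{FHZ0}. In \cite{BFHVZ} the formula is evaluated for $\C^3/\Z_3$ and for the cones over $\mathbb F_0$ and $dP_1$, and it is tested for small $N$ in examples. In \cite{FHZ} the second conjecture is proved for the family $L^{aba}$ and checked for the cones over $\mathbb F_0$, $dP_2$ and $dP_3$. We know of no earlier proof of either conjecture in general.

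We rely on two substantial results. The first is the theorem of Ishii and Ueda \cite{IU1,IU2} on moduli spaces of representations of dimer algebras. The second, needed only for Theorem~\ref{thm:phase}, is the theorem of Goncharov and Kenyon \cite{GK} that toric phases are connected by local moves. Our notation for the lattices of a dimer model is that of Broomhead \cite{Br}.

Several of the other ideas have precedents. The use of determinants to produce semi-invariants of quivers is standard \cite{DW,DZ,SV}. Determinantal hypersurfaces in projective space are surveyed in \cite{Be}, and the complex in Section~\ref{sec:main} is a short form of the Gulliksen-Neg\aa rd complex \cite{GN}. The irreducibility in Lemma~\ref{lem:irred} is a classical theorem of Frobenius, and a much stronger form of Lemma~\ref{lem:sing} is proved in \cite{BMW}. We include the short proofs of both lemmas. The dichotomy at the end of Section~\ref{sec:corank} is similar to the one in the analysis of walls by Craw and Ishii \cite{CI}. The bijection in Section~\ref{sec:phase} is the tropical form of the urban renewal of Kuperberg and Propp \cite{Pr}.

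\section{Dimer models and their chiral rings}\label{sec:setup}

In this section we fix notation, define the chiral ring, and introduce the determinants which will turn out to span it.

\subsection{The quiver and its lattices}

A \emph{dimer model} $\Gamma$ is a polygonal cell decomposition of the 2-torus $T$ whose 1-skeleton is bipartite and has no univalent node. It is \emph{consistent} if no zig-zag path is null-homologous and, in the universal cover, no zig-zag path meets itself and no two zig-zag paths pass through two common edges in the same order \cite{IU2}. A consistent dimer model is non-degenerate, meaning that each edge lies in a perfect matching. Until Section~\ref{sec:phase} we fix a consistent $\Gamma$.

The dual decomposition is a strongly connected quiver $Q\subset T$, with vertices $Q_0$, arrows $Q_1$ and oriented faces $Q_2$. An arrow $a$ runs from $ta$ to $ha$ and lies on two faces, with boundaries $ap_a^+$ and $ap_a^-$. The \emph{dimer algebra} is $A=\C Q/(p_a^+-p_a^-: a\in Q_1)$. We write paths from left to right, so $e_iAe_j$ is spanned by the paths from $i$ to $j$.

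Let $M$ be the quotient of the free abelian group on $Q_1$ in which the boundaries of all faces are identified with a single class $\square$. The boundary map $\del a=ha-ta$ sends $M$ onto
$$\Theta=\Bigl\{\theta\in\Z^{Q_0}:\sum_i\theta_i=0\Bigr\},$$
and its kernel $M_o$ fits into an exact sequence
$$0\longrightarrow\Z\square\longrightarrow M_o\longrightarrow H_1(T,\Z)\longrightarrow0.$$
A perfect matching is a linear function on $M$ with value $1$ on $\square$, so $\square$ has infinite order and $M$ is a lattice. The sum of all perfect matchings is positive on every arrow, and we call it the \emph{degree}. Let $M^+\subset M$ be the submonoid generated by the arrows.

\subsection{Crepant resolutions}

Consider a representation $y$ of $A$ with dimension vector $(1,\dots,1)$. Call $I\subset Q_0$ \emph{closed} for $y$ if every arrow which is non-zero in $y$ and has its tail in $I$ also has its head in $I$. For $\zeta\in\Theta$ write $\zeta(I)=\sum_{i\in I}\zeta_i$. Then $y$ is \emph{$\zeta$-stable} if $\zeta(I)>0$ for all closed $I\neq\emptyset,Q_0$, and $\zeta$ is \emph{generic} if $\zeta(I)\neq0$ for all $I\neq\emptyset,Q_0$.

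\begin{theorem}[Ishii and Ueda \cite{IU1,IU2}]\label{thm:IU}
Let $\zeta$ be generic. Let $Y$ be the moduli space of $\zeta$-stable representations with dimension vector $(1,\dots,1)$, and let $\cL_i$ be its tautological line bundles.
\begin{enumerate}[(a)]
\item $Y$ is a smooth toric threefold, whose dense torus $\Hom(M_o,\C^*)$ parametrises the representations with all arrows non-zero. It is a projective crepant resolution of an affine toric threefold $X$, and the primitive generator of every ray of its fan takes the value $1$ on $\square$.
\item The natural maps $e_iAe_j\to\Hom(\cL_i,\cL_j)$ are isomorphisms, and we have $H^q(Y,\cL_i^{-1}\otimes\cL_j)=0$ for $q>0$.
\end{enumerate}
\end{theorem}

We shall use three consequences. First, $e_iAe_i\cong H^0(Y,\cO_Y)$ is commutative. Second, $H^3$ vanishes for every coherent sheaf on $Y$, because $X$ is affine and the fibres of $Y\to X$ have dimension at most two. Third, consider the subtorus $H^1(T,\C^*)\subset\Hom(M_o,\C^*)$, which acts by multiplying the arrows by a $\C^*$-valued cocycle. By (a) it is complementary to the stabiliser of each two-dimensional orbit, so it acts freely and transitively on each such orbit.

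\subsection{The chiral ring}

A representation of $A$ with dimension vector $(N,\dots,N)$ is a collection of $N\times N$ matrices $x=(x_a)$ satisfying the relations. The group $G=\prod_{i\in Q_0}GL_N$ acts by $(gx)_a=g_{ha}x_ag_{ta}^{-1}$.

\begin{definition}
Let $\F_N$ be the Zariski closure, with its reduced structure, of the set of representations in which every $x_a$ is invertible. The \emph{chiral ring} is
$$S_N=\C[\F_N]^{\prod SL_N}=\bigoplus_{\theta\in\Theta}S_{N,\theta},$$
where the \emph{sector} $S_{N,\theta}$ consists of the functions $f$ with $f(gx)=\prod_i\det(g_i)^{\theta_i}f(x)$.
\end{definition}

When $N=1$ and the arrows are non-zero, the relations say that the product of the arrows around a face is the same for all faces. Thus $\F_1$ is the closure of $\Hom(M,\C^*)$, and $S_1=\C[M^+]$. The sector $V_\theta=S_{1,\theta}$ has a basis of monomials $x^m$ with $m\in M^+$ and $\del m=\theta$.

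Direct sum embeds $\F_1^N$ in $\F_N$ as a set of diagonal representations. The action of the diagonal matrices in $G$ shows that an element of $S_{N,\theta}$ restricts to an element of $V_\theta^{\otimes N}$. Acting by the same permutation matrix at every vertex, and using $\sum\theta_i=0$, we see that this tensor is symmetric. We identify $\Sym^NV_\theta$ with the space of symmetric tensors, and obtain the map $\rho_N$ of the introduction. It is equivariant for the torus $\Hom(M,\C^*)$ which rescales the arrows, so it respects all the gradings that we consider.

\begin{lemma}\label{lem:inj}
The map $\rho_N$ is injective.
\end{lemma}

\begin{proof}
Suppose $\rho_N(f)=0$, and let $x$ be a representation with invertible arrows. We must show that $f(x)=0$, and for this we may move $x$ in its $G$-orbit. Choose a spanning tree of $Q$ directed away from a vertex $i$, and arrange that its arrows act as the identity. Given an arrow $a$, choose a path $q$ from $ha$ to $i$. Both $q$ and $aq$ become loops at $i$ when we prefix paths in the tree. So $x_a$ is a ratio of two invertible matrices in the image of the commutative algebra $e_iAe_i$, and therefore the matrices $x_a$ commute with each other.

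After conjugating by the same element at every vertex, we may assume that all the $x_a$ are upper triangular. Their diagonal parts form a point of $\F_1^N$, which is a limit of such conjugates of $x$. These conjugations do not change the value of $f$, so $f(x)=0$.
\end{proof}

\begin{remark}
One may prefer to reserve the name `coherent component' for the irreducible variety $\overline{G\cdot\F_1^N}\subset\F_N$. By Lemma~\ref{lem:inj} and the reductivity of $G$, this has the same ring of semi-invariants as $\F_N$.
\end{remark}

\subsection{Determinants}\label{sec:dets}

Fix $\theta\in\Theta$. Choose $k\geq1$ and vertices $s_1,\dots,s_k$ and $t_1,\dots,t_k$, with repetitions allowed, such that $\theta=\sum_v t_v-\sum_u s_u$. We call the indices $u$ \emph{sources} and the indices $v$ \emph{targets}, and we say that they lie at the vertices $s_u$ and $t_v$. A \emph{matrix of paths of weight $\theta$} is an element of
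$$H=\bigoplus_{u,v}e_{s_u}Ae_{t_v}.$$
Evaluating $\varphi\in H$ on $x\in\F_N$ gives a $kN\times kN$ matrix $\varphi(x)$, and the function $c_\varphi(x)=\det\varphi(x)$ lies in $S_{N,\theta}$. When $N=1$ we denote this function by $\det\varphi\in V_\theta$. The determinant is multiplicative on direct sums, so
\begin{equation}\label{eq:power}
\rho_N(c_\varphi)=(\det\varphi)^{\otimes N}.
\end{equation}

\subsection{Examples}

\begin{example}
For $X=\C^3/\mu_3$ the quiver has vertices $0,1,2$ and three arrows from each vertex to the next. Take $\theta=(-d,d,0)$ with $d>0$, and grade by path length. The lowest graded piece of $V_\theta$ is the space of ternary forms of degree $d$. In that piece Theorem~\ref{thm:main} reflects the classical fact that a general plane curve is the determinant of a matrix of linear forms.
\end{example}

\begin{example}\label{ex:four}
Our definitions also make sense for the McKay quiver of $\C^4/\mu_4$, with its commutation relations. Take $\theta=(-4,4,0,0)$. A semi-invariant of this weight and of the lowest possible polynomial degree $4N$ involves only the four arrows $x_1,\dots,x_4$ from $0$ to $1$. By \cite{DW,DZ,SV} these semi-invariants are spanned by the functions $\det(\sum_j B_j\otimes x_j)$, where the $B_j$ are $4\times4$ matrices. They restrict to tensors $q^{\otimes N}$ in which $q$ is a linear determinantal quartic. A general quartic surface is not of this kind \cite{Be}, so for large $N$ these $q$ satisfy an equation of degree $N$, and $\rho_N$ is not surjective.
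\end{example}

\section{Matrices of corank at most one}\label{sec:corank}

In this section we prove Proposition~\ref{prop:key}. We keep $\theta$ and $H$ as in Section~\ref{sec:dets}, and work one torus orbit at a time.

\subsection{The choice of resolution}

Let $n=|Q_0|$ and put $\zeta=n\theta+(n-1,-1,\dots,-1)$. On a proper non-empty subset of $Q_0$ the second summand takes a non-zero value of absolute value less than $n$. So $\zeta$ is generic, and $\theta(I)<0$ implies $\zeta(I)<0$. Let $Y$ be the corresponding moduli space. Then
\begin{equation}\label{eq:ss}
\theta(I)\geq0\quad\text{whenever $I$ is closed for some $y\in Y$.}
\end{equation}
Put $E=\bigoplus_u\cL_{s_u}$ and $F=\bigoplus_v\cL_{t_v}$. By Theorem~\ref{thm:IU}(b) we have $H=\Hom(E,F)$.

\subsection{The block decomposition on an orbit}

Fix a torus orbit $O\subset Y$. The set of non-zero arrows is the same for all $y\in O$, and hence so are the closed sets. We say that $j$ is \emph{reachable} from $i$ if there is a path of non-zero arrows from $i$ to $j$, possibly of length zero. Let $\Pi$ be the vector space of $k\times k$ matrices whose $(u,v)$ entry vanishes unless $t_v$ is reachable from $s_u$. We call the remaining entries \emph{free}. For $y\in O$ and $\varphi\in H$, the matrix $\varphi(y)$ lies in $\Pi$.

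Choose a maximal chain $\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_r=Q_0$ of closed sets with $\theta(J_l)=0$, and put $I_l=J_l\setminus J_{l-1}$. Since $\theta(I_l)=0$, equally many sources and targets lie in $I_l$. The matrices in $\Pi$ are therefore block triangular, with one square diagonal block for each $l$. Let $f_l$ be the determinant of the $l$th block, regarded as a polynomial on $\Pi$. If the block is empty then $f_l=1$. The polynomials $f_l$ involve disjoint sets of variables, and their product is the determinant.

Note that a path of non-zero arrows between two vertices of $I_l$ stays in $I_l$. Indeed it cannot leave $J_l$, and if it entered $J_{l-1}$ it could not return.

\begin{lemma}\label{lem:irred}
If the $l$th block is not empty, then $f_l$ is an irreducible polynomial.
\end{lemma}

\begin{proof}
Let $U$ be a non-empty set of sources in $I_l$. Let $I$ be the set of vertices in $I_l$ which are reachable from $U$, and let $U^+$ be the set of targets in $I$. The set $J_{l-1}\cup I$ is closed, so $\theta(I)\geq0$ by \eqref{eq:ss}. By the maximality of the chain, equality holds only if $I=I_l$. Every source in $U$ lies in $I$, so
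$$|U^+|\geq|U|+\theta(I)\geq|U|.$$
Moreover $|U^+|>|U|$ unless $U$ consists of all the sources in $I_l$. This is clear if $\theta(I)>0$, and otherwise $U^+$ consists of all the targets in $I_l$.

It follows that Hall's condition still holds after we delete one source and one target from the block. Hence every free entry of the block occurs in $f_l$, and in particular $f_l$ is not constant.

Suppose that $f_l=gh$ with neither factor constant. The polynomial $f_l$ is homogeneous of degree one in the entries belonging to any given source, so these entries occur in exactly one of the factors. The same is true for each target. Let $U$ and $U'$ be the sets of sources and targets whose entries occur in $g$. Then $U$ is a proper non-empty set of sources, and $|U|=\deg g=|U'|$. A free entry $(u,v)$ of the block with $u\in U$ occurs in $g$, so $v\in U'$. Thus $U^+\subset U'$, which contradicts $|U^+|>|U|$.
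\end{proof}

\begin{lemma}\label{lem:sing}
Let $f$ be an irreducible polynomial on an affine space, of degree at most one in each coordinate. Then the set $\operatorname{Sing}f=\{f=0,\ df=0\}$ has codimension at least three in the affine space.
\end{lemma}

\begin{proof}
Suppose that $Z$ is an irreducible component of codimension at most two, and let $z$ be a coordinate. We claim that $Z$ is invariant under translation in the $z$ direction. If $f$ does not involve $z$, this holds for $\operatorname{Sing}f$ and hence for each component. Otherwise $f=zg+h$, where $g$ and $h$ do not involve $z$ and have no common factor. The set $\{g=h=0\}$ contains $Z$ and has codimension at least two. So $Z$ is one of its components, and again it is invariant. Thus $Z$ is invariant under all translations, which is absurd.
\end{proof}

At a matrix of corank at least two, the determinant and all of its first derivatives vanish. So the locus of such matrices in $\Pi$ is contained in
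\begin{equation}\label{eq:bad}
\bigcup_l\operatorname{Sing}f_l\ \ \cup\ \ \bigcup_{l<l'}\{f_l=f_{l'}=0\}.
\end{equation}
By the two lemmas, the sets of the first kind have codimension at least three. The non-empty sets of the second kind have codimension two.

\subsection{Proof of Proposition~\ref{prop:key}}

Let $H_0\subset H$ be the finite dimensional space of matrices whose entries are linear combinations of paths with no repeated vertex. For each orbit $O$ and each $y\in O$, the evaluation map $H_0\to\Pi$ is surjective. There are finitely many orbits, so it suffices to show for each $O$ that a general $\varphi\in H_0$ has corank at most one at all points of $O$.

We use the following count. If $Z\subset\Pi$ is one of the loci under consideration and has codimension $c$, then the set of pairs $(\varphi,y)\in H_0\times O$ with $\varphi(y)\in Z$ has dimension $\dim H_0+\dim O-c$. When $c>\dim O$, its image in $H_0$ is not dense.

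On the open orbit every entry is free, since $Q$ is strongly connected. Hence a general $\varphi$ has $\det\varphi\neq0$. The matrices of corank at least two have codimension four, if there are any, so the count applies. On an orbit of dimension at most one, the count applies to all the sets in \eqref{eq:bad}. On an orbit of dimension two it applies to the sets $\operatorname{Sing}f_l$.

It remains to consider a two-dimensional orbit $O$ and two non-empty blocks $l\neq l'$. For $y\in O$ define the hypersurface
$$Z_l(y)=\{\varphi\in H_0: f_l(\varphi(y))=0\},$$
which does not depend on the choice of bases in the representation $y$. Put
$$B=\{(\varphi,y)\in H_0\times O:\varphi\in Z_l(y)\cap Z_{l'}(y)\}.$$
Then $\dim B=\dim H_0$, and we must show that the image of $B$ in $H_0$ is not dense.

Let $Q^{l}$ be the full subquiver of $Q$ with vertex set $I_l$, and let $\Lambda_l$ be the image of $H_1(Q^l,\Z)$ in $H_1(T,\Z)$. Suppose that $\gamma$ is a $\C^*$-valued cocycle whose class is trivial on $\Lambda_l$. Then the restriction of $\gamma$ to the graph $Q^l$ is a coboundary. Only paths in $Q^l$ contribute to the $l$th block, so replacing $y$ by $\gamma y$ just rescales the rows and columns of that block. Hence
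\begin{equation}\label{eq:inv}
Z_l(\gamma y)=Z_l(y)\quad\text{whenever }\gamma|_{\Lambda_l}=1.
\end{equation}

The subquivers $Q^l$ and $Q^{l'}$ are disjoint subsets of $T$, so the intersection pairing between $\Lambda_l$ and $\Lambda_{l'}$ is zero. This leaves two possibilities.

Suppose that one of the two groups is zero, say $\Lambda_l$. Since $H^1(T,\C^*)$ acts transitively on $O$, we see from \eqref{eq:inv} that $Z_l(y)$ is independent of $y$. The image of $B$ lies in this one hypersurface.

Otherwise $\Lambda_l+\Lambda_{l'}$ has rank one. The classes in $H^1(T,\C^*)$ which are trivial on it form a one-dimensional group. This group acts freely on $O$, and by \eqref{eq:inv} it preserves each fibre of $B\to H_0$. Every non-empty fibre therefore has positive dimension, and the image of $B$ has dimension less than $\dim H_0$. This completes the proof. \qed

\section{The plethystic conjecture}\label{sec:main}

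We now prove Theorem~\ref{thm:main}. We keep the notation of Section~\ref{sec:corank}, and fix a matrix $\varphi$ as in Proposition~\ref{prop:key}.

\subsection{The differential of the determinant}

Put $L=\det F\otimes(\det E)^{-1}=\bigotimes_i\cL_i^{\theta_i}$. A monomial in $V_\theta$ is a product of tautological maps, and so defines a section of $L$. Distinct monomials are linearly independent on the dense torus, so we may regard $V_\theta$ as a subspace of $H^0(Y,L)$. The differential at $\varphi$ of the polynomial map $\det\colon H\to V_\theta$ is
$$D_\varphi\colon H\longrightarrow V_\theta,\qquad\psi\longmapsto\tr(\adj(\varphi)\,\psi).$$

\begin{proposition}\label{prop:diff}
We have $D_\varphi(H)=V_\theta=H^0(Y,L)$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset Y$ be the zero scheme of $\det\varphi$. Consider the complex of vector bundles
$$C^\bullet:\qquad\sHom(F,E)\longrightarrow\sEnd E\oplus\sEnd F\longrightarrow\sHom(E,F),$$
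placed in degrees $-1,0,1$, with maps $\chi\mapsto(\chi\varphi,\varphi\chi)$ and $(\alpha,\beta)\mapsto\beta\varphi-\varphi\alpha$. This is the endomorphism complex of $\varphi\colon E\to F$.

We first compute its cohomology sheaves $\cH^i$. Since $\varphi$ has corank at most one, every point has a neighbourhood with frames in which $\varphi=\operatorname{diag}(1,\dots,1,s)$, where $s$ is a local equation for $\Sigma$. On this neighbourhood $C^\bullet$ is homotopy equivalent to the endomorphism complex of $s\colon\cO\to\cO$. Hence $\cH^{-1}=0$, and $\cH^0\cong\cO_\Sigma$ is generated by the global section $(1,1)$. The image of the last map consists of the matrices $\psi$ for which $\psi_{kk}$ is divisible by $s$. As $\adj\varphi=\operatorname{diag}(s,\dots,s,1)$, the globally defined map $\psi\mapsto\tr(\adj(\varphi)\psi)$ induces an isomorphism $\cH^1\cong L|_\Sigma$.

By Theorem~\ref{thm:IU}(b) the terms of $C^\bullet$ have no higher cohomology. So the map from $H=H^0(Y,C^1)$ to the hypercohomology group $\mathbb H^1(Y,C^\bullet)$ is surjective. There is also an exact sequence
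$$\mathbb H^1(Y,C^\bullet)\longrightarrow H^0(Y,\cH^1)\longrightarrow H^2(Y,\cH^0).$$
The last group is $H^2(Y,\cO_\Sigma)$. It vanishes because $H^2(Y,\cO_Y)=0$ and $H^3(Y,L^{-1})=0$. Therefore the composite of $D_\varphi$ with restriction to $H^0(\Sigma,L|_\Sigma)$ is surjective.

Given $\sigma\in H^0(Y,L)$, we can now find $\psi\in H$ and $r\in H^0(Y,\cO_Y)$ such that $\sigma=D_\varphi(\psi)+r\det\varphi$. But $r\varphi\in\Hom(E,F)=H$ and $D_\varphi(r\varphi)=kr\det\varphi$. Thus $\sigma\in D_\varphi(H)\subset V_\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:inj} we only need surjectivity. The image of $\rho_N$ is a graded subspace for the degree. Let $\ell$ be a linear function on $\Sym^NV_\theta$ which vanishes on this image and on all graded pieces except the one of degree $d$. It suffices to show that $\ell=0$.

The function $P(\sigma)=\ell(\sigma^{\otimes N})$ is a polynomial on the finite dimensional quotient $\overline V$ of $V_\theta$ by the span of the monomials of degree greater than $d$. By \eqref{eq:power} it vanishes on $\det\varphi'$ for every $\varphi'\in H$. By Proposition~\ref{prop:diff} we may choose a finite dimensional subspace $H_1\subset H$ which contains $\varphi$ and which $D_\varphi$ maps onto $\overline V$. The polynomial map $\det\colon H_1\to\overline V$ then has surjective differential at $\varphi$, so its image is dense. Hence $P=0$. The tensors $\sigma^{\otimes N}$ span $\Sym^NV_\theta$, so $\ell=0$.

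Finally, the coefficient of $\nu^N$ in the $\theta$th term of \eqref{eq:PE} is the Hilbert series of $\Sym^NV_\theta$. Since $\rho_N$ is equivariant for $\Hom(M,\C^*)$, the formula holds with all weights recorded. \qed

\subsection{Some consequences}

Theorem~\ref{thm:main} can be read as a Chevalley restriction theorem. Let $W\subset G$ be generated by the diagonal matrices in $\prod SL_N$ and by the permutation matrices, acting in the same way at every vertex.

\begin{corollary}\label{cor:CM}
Restriction gives a ring isomorphism $S_N\cong\C[\F_1^N]^W$. The ring $S_N$ is a normal Cohen-Macaulay domain with rational singularities.
\end{corollary}

\begin{proof}
The identity component of $W$ acts on $V_{\theta^{(1)}}\otimes\dots\otimes V_{\theta^{(N)}}$ by a character, which is trivial exactly when all the $\theta^{(r)}$ are equal. So $\C[\F_1^N]^W=\bigoplus_\theta\Sym^NV_\theta$, and the first claim follows from Theorem~\ref{thm:main}.

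Next we check that $M^+$ is saturated in $M$. Suppose that a positive multiple of $m\in M$ lies in $M^+$, and take $\theta=\del m$. Then $x^m$ is a rational section of $L$, some power of which is regular. Since $Y$ is normal, $x^m$ lies in $H^0(Y,L)=V_\theta$, and so $m\in M^+$. Thus $\F_1^N$ is a normal affine toric variety, and it has rational singularities. By Boutot's theorem \cite{Bou} so does its quotient by the reductive group $W$.
\end{proof}

\section{Independence of the toric phase}\label{sec:phase}

In this last section we prove Theorem~\ref{thm:phase}. It is convenient to identify arrows with the dual edges of $\Gamma$, so that the edges at any node add up to $\square$ in $M$. The definitions of $M$, $M_o$ and $M^+$ make sense for every dimer model.

\subsection{Non-anomalous symmetries}

\begin{definition}
A \emph{symmetry} is a linear function $q\colon M\to\Z$. It is \emph{non-anomalous} if, for every face of $\Gamma$ with sides $e_1,\dots,e_{2n}$,
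\begin{equation}\label{eq:anom}
q(e_1)+\dots+q(e_{2n})=(n-1)\,q(\square).
\end{equation}
The \emph{non-anomalous charge} of a monomial $x^m$ is the function $q\mapsto q(m)$ on the lattice of non-anomalous symmetries.
\end{definition}

This is the usual anomaly cancellation condition. It covers both the flavour and baryonic symmetries, for which $q(\square)=0$, and the R-symmetries.

\subsection{Elementary moves}

There are two kinds of local move on dimer models. The first contracts a bivalent node, whose two neighbours are distinct, so that the three nodes become one. The inverse of this operation is also allowed.

The second is \emph{urban renewal}, which corresponds to Seiberg duality. Take a quadrilateral face with sides $e_j$, where $j\in\Z/4$, and let $u_j$ be the corner between $e_j$ and $e_{j+1}$. The four sides are distinct because there are no univalent nodes, although opposite corners may be the same node. Delete the four sides. Inside the face insert a new quadrilateral with sides $e'_j$ and corners $u'_j$, and join $u_j$ to $u'_j$ by an edge $b_j$. We call the edges which are not affected \emph{outer}.

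\begin{theorem}[{\cite[Theorem 2.5]{GK}; see also \cite{GG}}]\label{thm:GK}
Any two consistent dimer models with the same polygon are connected by a sequence of these moves.
\end{theorem}

In \cite{GK} consistent dimer models are called minimal.

\begin{proposition}\label{prop:move}
Suppose that $\Gamma'$ is obtained from $\Gamma$ by one move. Then there is a bijection $\Phi\colon M\to M'$, and an isomorphism $q\mapsto q'$ between the lattices of non-anomalous symmetries, such that
\begin{enumerate}[(a)]
\item $\Phi(M^+)=M'^+$;
\item $\Phi(M_o)=M'_o$, and $\Phi(m+n)=\Phi(m)+\Phi(n)$ for all $m\in M$ and $n\in M_o$;
\item $q'(\Phi(m))=q(m)$ for all $m\in M$ and all non-anomalous $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first a bivalent node with edges $e$ and $\tilde e$. Let $p$ and $\tilde p$ be the sums of the other edges at their far ends. The three relations $e+\tilde e=e+p=\tilde e+\tilde p=\square$ are equivalent to $e=\tilde p$, $\tilde e=p$ and $p+\tilde p=\square$. So contraction does not change $M$, $M^+$ or $M_o$. On each side of the node, a face loses two sides whose sum is $\square$, so it does not change the conditions \eqref{eq:anom} either. In this case $\Phi$ is linear.

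Now consider urban renewal. Write an integral combination of edges of $\Gamma$ as $w=w_{\rm out}+\sum_jw_je_j$, where $w_{\rm out}$ involves only outer edges. Define
$$\mu(w)=\min(w_1+w_3,\,w_2+w_4),\qquad
\Phi(w)=w_{\rm out}+\sum_j\bigl(w_{j+2}-\mu(w)\bigr)e'_j+\mu(w)\,\square\in M'.$$

\emph{The map descends to $M$.} Adding $e_j+e_{j+1}$ to $w$ increases $\mu$ by one, and it changes $\Phi(w)$ by $\square-e'_j-e'_{j+1}=b_j$. So if we add to $w$ all the edges at a node of $\Gamma$, we add to $\Phi(w)$ all the edges at the same node of $\Gamma'$, whose sum is $\square$. Hence $\Phi$ is well defined on $M$, and $\Phi(m+\square)=\Phi(m)+\square$.

\emph{It is a bijection.} Apply urban renewal again at the new quadrilateral, and let $\Phi'$ be the corresponding map. The nodes $u'_j$ become bivalent, and contracting them gives back $\Gamma$. The coefficients $w'_j=w_{j+2}-\mu(w)$ satisfy $\mu(w')=-\mu(w)$ and $w'_{j+2}-\mu(w')=w_j$. Therefore $\Phi'\Phi$ is the identity. The same argument applied to $\Gamma'$ shows that $\Phi'$ is injective, so $\Phi'=\Phi^{-1}$.

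\emph{Proof of (a).} Let $z_j$ be any integers with sum $\mu(w)$, and put $r_j=w_j-z_{j-1}-z_j$. Substituting $\mu(w)\square=\sum_jz_j(b_j+e'_j+e'_{j+1})$, we find
\begin{equation}\label{eq:rep}
\Phi(w)=w_{\rm out}+\sum_jz_jb_j+\sum_jr_{j+2}\,e'_j.
\end{equation}
Suppose that $w$ has non-negative coefficients. Choose integers $z_j\geq0$, with $\sum z_j$ as large as possible, subject to the condition that all $r_j\geq0$. Then no two cyclically consecutive $r_j$ are both positive, so $r_1=r_3=0$ or $r_2=r_4=0$. This shows that $\sum z_j=\mu(w)$, and \eqref{eq:rep} gives $\Phi(w)\in M'^+$. The same applies to $\Phi'$, and (a) follows.

\emph{Proof of (b).} Let $n$ be a combination of edges with $\del n=0$. At the vertex of $Q$ dual to the quadrilateral, this condition reads $n_1+n_3=n_2+n_4$. Hence $\mu(w+n)=\mu(w)+\mu(n)$, which gives the additivity. It also allows us to solve $n_j=z_{j-1}+z_j$ in integers, and then $\Phi(n)=n_{\rm out}+\sum_jz_jb_j$ by \eqref{eq:rep}. The arrow dual to $b_j$ has the same tail and head as the path of length two dual to $e_j+e_{j+1}$, so $\del\Phi(n)=0$. The same applies to $\Phi'$, and so $\Phi(M_o)=M'_o$.

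\emph{Proof of (c).} Let $q$ be non-anomalous, and write $q_j=q(e_j)$ and $\lambda=q(\square)$. Condition \eqref{eq:anom} for the quadrilateral says that $\sum_j q_j=\lambda$. Let $q'$ agree with $q$ on outer edges, and put
$$q'(b_j)=q_j+q_{j+1},\qquad q'(e'_j)=q_{j+2}.$$
The values of $q'$ add up to $\lambda$ at every node of $\Gamma'$, and also around the new quadrilateral. In a neighbouring face, the side $e_j$ is replaced by the three sides $b_{j-1},e'_j,b_j$, on which $q'$ has total value $q_j+\lambda$. So $q'$ is a non-anomalous symmetry. Applying the construction twice returns $q$, so $q\mapsto q'$ is an isomorphism, by the argument used for $\Phi$. Finally,
$$q'(\Phi(w))=q(w_{\rm out})+\sum_jq_{j+2}\bigl(w_{j+2}-\mu(w)\bigr)+\mu(w)\lambda=q(w).\qedhere$$
\end{proof}

\begin{remark}
The last line explains why only non-anomalous charges can be recorded. The coefficient of the non-linear term $\mu(w)$ is $\lambda-\sum_jq_j$, which is exactly the anomaly of $q$ at the face being renewed.
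\end{remark}

\subsection{Proof of Theorem~\ref{thm:phase}}

By Theorem~\ref{thm:GK} we may compose the maps of Proposition~\ref{prop:move} to get a bijection $\Phi\colon M\to M'$ with properties (a), (b) and (c). The sectors are indexed by the cosets of $M_o$ in $M$, so by (b) the map $\Phi$ induces a bijection $\theta\mapsto\theta'$ of sectors. By (a) it sends the monomial basis of $V_\theta$ onto that of $V'_{\theta'}$, and by (c) it preserves non-anomalous charges. This proves the theorem for $N=1$. For general $N$, Theorem~\ref{thm:main} gives graded isomorphisms
$$S_{N,\theta}\cong\Sym^NV_\theta\cong\Sym^NV'_{\theta'}\cong S'_{N,\theta'},$$
and the proof is complete. \qed

\end{document}
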